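# The Kantorovich monad as a codensity monad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Belle proved that the bounded Lipschitz monad on compact metric spaces is the codensity monad of a functor of discrete probability distributions. He left open the case of the Kantorovich monad on complete metric spaces. We give such a presentation for both monads on all complete metric spaces, using discrete distributions with weighted Kolmogorov metrics. Countable sets suffice on separable spaces. We then prove two optimality results. First, in ZFC, neither monad has a small codensity presentation on all complete metric spaces, and we determine exactly how large the presenting spaces must be. Second, even on separable spaces, no presentation can be built from Kantorovich spaces that contain only discrete distributions.

## 1. Introduction

A *short* map is a 1-Lipschitz map. Let $\mathbf{CMet}$ be the category of complete metric spaces and short maps; distances are finite. For an infinite cardinal $\kappa$, let $\mathbf{CMet}_\kappa$ be the full subcategory of spaces of density at most $\kappa$. We write $\mu(g)=\int g\,d\mu$.

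The *Kantorovich monad* $P$ [2, 3] sends $X$ to the space of Radon probability measures with finite first moment, with the metric
$$W(\mu,\nu)=\sup\{|\mu(g)-\nu(g)| : g\colon X\to\mathbb R\text{ short}\}.$$
Put $X^\flat=(X,\min(d,1))$. This is the reflection onto spaces of diameter at most 1, and $P$ preserves such spaces. So $\mathcal LX=P(X^\flat)$ is also a monad on $\mathbf{CMet}$. On compact spaces it is the *bounded Lipschitz monad* of [10].

We say that a functor $F$ *presents* a monad if that monad is the pointwise codensity monad $\operatorname{Ran}_FF$. Every monad is presented by the forgetful functor from its algebras. The problem is to find a presentation by elementary data.

### Previous results

Avery [1] presented the Giry monad by convex sets and affine maps. Van Belle [10] presented the Giry, Radon, Baire and bounded Lipschitz monads using only discrete distributions and push-forward along functions. His metric theorem [10, §6.2] says that finite simplices with the total variation metric present $\mathcal L$ on **compact** metric spaces. At the end of that section he states that he was unable to obtain $P$ on complete metric spaces.

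Shirazi [9] derived structural properties of probability monads from these presentations. Lenke, Urbat, Milius and Wittrock [6] obtained the presentations from a general duality theorem. In both papers the metric monad is still restricted to compact spaces. Fritz and Perrone [3] describe $P$ on all of $\mathbf{CMet}$, but as a colimit. To my knowledge, Van Belle's problem has remained open.

### New results

A *chain* is a pair $(\alpha,w)$. Its *length* $\alpha$ is a positive integer or an infinite regular cardinal, regarded as the set of smaller ordinals. Its *weight* $w\colon\alpha\to(0,\infty)$ is nondecreasing.

A *distribution* on $\alpha$ is a function $p\colon\alpha\to[0,1]$ with sum 1. Its *tails* are $t_\beta(p)=\sum_{\gamma>\beta}p(\gamma)$, for $\beta<\alpha$. Define
$$D(\alpha,w)=\{p:\lim_\beta w(\beta)t_\beta(p)=0\},\qquad d(p,q)=\sup_\beta w(\beta)\,|t_\beta(p)-t_\beta(q)|.$$
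The limit is that of a net indexed by $\alpha$, and the condition is automatic if $w$ is bounded. For $w=1$ we get all distributions on $\alpha$ with the Kolmogorov metric.

A morphism $(\alpha,w)\to(\alpha',w')$ is a function $s\colon\alpha\to\alpha'$ whose push-forward $s_*$ is a short map $D(\alpha,w)\to D(\alpha',w')$. This defines a category $\mathbf{Ch}$ and a functor $D\colon\mathbf{Ch}\to\mathbf{CMet}$. No measure theory is involved in the definition.

**Theorem A.** *The functor $D$ presents $P$ on $\mathbf{CMet}$. Its restriction to chains of constant weight at most 1 presents $\mathcal L$ on $\mathbf{CMet}$. In both cases, the chains of length at most $\kappa$ present the monad on $\mathbf{CMet}_\kappa$. In particular, countable chains suffice on separable spaces.*

Most presentations in [10] are obtained by applying the monad to finite or countable spaces. There is also a presentation of this form, provided that we allow incomplete spaces $A$ and pass to their completions $\bar A$.

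**Theorem B.** *The functor $A\mapsto P\bar A$, on metric spaces of cardinality at most $\kappa$ and short maps, presents $P$ on $\mathbf{CMet}_\kappa$.*

The next theorem shows that the long chains in Theorem A cannot be avoided.

**Theorem C.** *Let $T$ be $P$ or $\mathcal L$.*

1. *The endofunctor $T$ of $\mathbf{CMet}$ is not a right Kan extension, pointwise or not, along any functor with small domain. In particular, $T$ has no small codensity presentation.*
2. *Let $\theta$ be an uncountable cardinal. The monad $T$ on $\mathbf{CMet}_\kappa$ is presented by some functor whose values have density less than $\theta$ if and only if no regular cardinal $\lambda$ satisfies $\theta\le\lambda\le\kappa$.*

The last theorem shows that a change of metric on the discrete distributions cannot be avoided either. A space is *scattered* if each nonempty subspace has an isolated point. Discrete spaces and countable complete metric spaces are scattered. A complete metric space that is not scattered contains a Cantor set, so it carries an atomless measure of compact support. Hence $A$ is scattered whenever $PA$ contains only discrete distributions.

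**Theorem D.** *Let $F$ be any functor each of whose values is isometric to $PA$ for some scattered complete metric space $A$. Then $F$ presents neither $P$ nor $\mathcal L$, on $\mathbf{CMet}$ or on any $\mathbf{CMet}_\kappa$.*

So two natural extensions of Van Belle's theorem are false, already for separable spaces. One uses countable simplices with the total variation metric. The other uses $P$ on countable complete metric spaces.

**Sources of ideas.** Lemma 2.3 is Van Belle's argument. Forcing countable additivity by null sequences goes back to Avery [1]. Lemma 2.2 is classical in the theory of uniform measures; see the references in [7]. Pelant [8] constructed a complete uniform space whose separable modification is incomplete, and Pachl [7] deduced that sequential continuity does not characterize uniform measures. The interlacing method of Section 4 is Kalton's [4, 5], and Lemma 4.3 is a variant of the phenomena in [5, 8]. The main new analytic ingredient is Lemma 5.2.

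## 2. Preliminaries

We use the following facts from [3]. For complete $X$, the space $PX$ is complete and the finitely supported measures are dense in it. The unit of $P$ is $\delta\colon x\mapsto\delta_x$, and the multiplication is given by $E(\Pi)(g)=\int\mu(g)\,d\Pi(\mu)$. In particular, $P$ and $\mathcal L$ preserve $\mathbf{CMet}_\kappa$.

Let $BL(X)$ be the space of bounded Lipschitz functions. These determine finite Radon measures. By dominated convergence, bounded short functions suffice in the definition of $W$.

A functor $F$ presents $T\in\{P,\mathcal L\}$ exactly when, for each $X$, there is a limit cone $(b_f\colon TX\to FA)$, indexed by the maps $f\colon X\to FA$, such that
$$b_f\circ Th=b_{f\circ h},\qquad b_f\circ\delta=f,\qquad b_f\circ E=b_{b_f}.\tag{1}$$
See [6, §3].

A *thread* on $X$ is a family of points $q_f\in FA$ with $q_{Fs\circ f}=Fs(q_f)$ for all morphisms $s$. Equivalently, it is a cone whose vertex is a point. A cone $(b_f)$ is a limit if

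- **(L1)** $d(\mu,\nu)=\sup_f d(b_f\mu,b_f\nu)$ for all $\mu,\nu\in TX$, and
- **(L2)** every thread equals $(b_f\mu)_f$ for some $\mu\in TX$.

Indeed, (L2) factors any cone point by point, and (L1) makes the factorization unique and short.

**Lemma 2.1.** *If a net of short functions $g_i\colon X\to\mathbb R$ tends pointwise to 0, then $\mu(g_i)\to0$ for all $\mu\in PX$.*

*Proof.* This is clear for finitely supported $\nu$. Such measures are dense, and $|\mu(g_i)-\nu(g_i)|\le W(\mu,\nu)$. ∎

For nonempty $S\subseteq X$, put $d_S=\min(1,d(\cdot,S))$. A positive linear functional $\phi$ on $BL(X)$ is *tight* if $\inf\{\phi(d_S):S\text{ finite}\}=0$.

**Lemma 2.2.** *On a nonempty complete space, a positive linear functional is tight if and only if it is integration against a finite Radon measure.*

*Proof.* A Radon measure is tight: take fine finite nets in compact sets of nearly full measure.

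Conversely, we may assume $\phi(1)=1$ and, replacing $X$ by $X^\flat$, that $d\le1$. Choose a finite $S$ with $\phi(d_S)<\varepsilon$. For $a\in S$ put
$$g_a=(d_S+\varepsilon-d(\cdot,a))^+,\qquad h_a=g_a\Big/\sum_{b\in S}g_b.$$
The denominator is at least $\varepsilon$, so $h_a\in BL(X)$. Every short $g$ satisfies $|g-\sum_a g(a)h_a|\le d_S+\varepsilon$. Hence the probability measure $\mu_\varepsilon=\sum_a\phi(h_a)\delta_a$ satisfies $|\phi(g)-\mu_\varepsilon(g)|\le2\varepsilon$ for all short $g$. As $\varepsilon\to0$, these measures are Cauchy in $PX$, and their limit represents $\phi$. ∎

Let $\Delta_n$ be the simplex of distributions on $n=\{0,\dots,n-1\}$. For $g\colon X\to[0,1]$, put $\hat g=(1-g,g)\colon X\to\Delta_2$.

**Lemma 2.3.** *Suppose that each Lipschitz map $f\colon X\to\Delta_n$ is assigned a point $q_f\in\Delta_n$, with $q_{s_*f}=s_*q_f$ for all functions $s\colon n\to n'$. Then there is a positive linear functional $\phi$ on $BL(X)$ with $\phi(1)=1$ and $\phi(g)=q_{\hat g}(1)$ for all Lipschitz $g\colon X\to[0,1]$. In particular, $X\ne\emptyset$.*

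*Proof.* Put $I(g)=q_{\hat g}(1)$. The constant function $2\to2$ with value 1 gives $I(1)=1$. If $g+h\le1$, push $(1-g-h,g,h)$ forward along the indicator functions of $\{1\}$, $\{2\}$ and $\{1,2\}$. This gives $I(g+h)=I(g)+I(h)$.

For $g\ge0$ in $BL(X)$, the number $\phi(g)=nI(g/n)$ is therefore the same for all large integers $n$, and is additive in $g$. Extend $\phi$ by taking differences. It is additive and monotone, hence linear. ∎

## 3. The presentations

### Proof of Theorem A

**Step 0: the spaces $D(\alpha,w)$.** Taking tails is a bijection from distributions on $\alpha$ to nonincreasing functions $t\colon\alpha\to[0,1]$ with infimum 0. The inverse is
$$p(\beta)=\inf_{\gamma<\beta}t_\gamma-t_\beta,$$
where the empty infimum is 1. Indeed, transfinite induction gives $\sum_{\gamma\le\beta}p(\gamma)=1-t_\beta$.

If $w(\beta)t_\beta\to0$, then $wt$ is bounded, because $w$ is nondecreasing. Also $t_\beta\to0$, because $w\ge w(0)>0$. So $D(\alpha,w)$ is isometric to the set of functions $wt$ with $t$ nonincreasing and $[0,1]$-valued and with $wt\to0$. This is a closed subset of $\ell^\infty(\alpha)$, so $D(\alpha,w)$ is complete.

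Moving all the mass of $p$ above a sufficiently large $\beta_0$ to $\beta_0$ changes $p$ by arbitrarily little. On distributions supported in $[0,\beta_0]$, the metric is at most $w(\beta_0)$ times the $\ell^1$ metric. So the finitely supported rational distributions are dense, and the density of $D(\alpha,w)$ is at most $\max(\alpha,\aleph_0)$.

Writing $f_\beta=t_\beta\circ f$, we obtain the following description.

> A short map $f\colon X\to D(\alpha,w)$ is the same as a nonincreasing family of functions $f_\beta\colon X\to[0,1]$ such that the functions $w(\beta)f_\beta$ are short and tend pointwise to 0.

Fix $X\in\mathbf{CMet}_\kappa$. The steps below apply both to all chains and to the chains of length at most $\kappa$.

**Step 1: the cone.** For $f$ as above and $\mu\in PX$, let $b_f(\mu)$ be the distribution with tails $\mu(f_\beta)$. It lies in $D(\alpha,w)$ by Lemma 2.1. The map $b_f$ is short because each $w(\beta)f_\beta$ is short.

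For finitely supported $\mu$ we have $b_f(\mu)=\sum_x\mu(\{x\})f(x)$. So $s_*b_f=b_{s_*f}$ holds on a dense set, hence everywhere. The identities (1) follow by comparing tails.

Let $g$ be a bounded short function. After adding a constant, it takes values in some $[0,r]$ with $r>0$. Then $f=\widehat{g/r}\colon X\to D(2,r)$ is short, and $d(b_f\mu,b_f\nu)=|\mu(g)-\nu(g)|$. This proves (L1).

**Step 2: a thread gives a functional.** Let $(q_f)$ be a thread. A Lipschitz map $f\colon X\to\Delta_n$ is short into $D(n,r)$ for all small constants $r$. The point $q_f$ is the same for every $r$ that makes $f$ short, since the identity is a morphism $(n,r)\to(n,r')$ for $r'\le r$. Every function $n\to n'$ is a morphism $(n,r)\to(n',r')$ for small $r'$. So Lemma 2.3 applies and gives a functional $\phi$.

For any chain, the indicator function of $\{\gamma:\gamma>\beta\}$ is a morphism $(\alpha,w)\to(2,w(\beta))$. Hence every short $f\colon X\to D(\alpha,w)$ satisfies
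$$t_\beta(q_f)=\phi(f_\beta).\tag{2}$$
Since $q_f\in D(\alpha,w)$, it follows that
$$\lim_\beta w(\beta)\phi(f_\beta)=0.\tag{3}$$

**Step 3: $\phi$ is tight.** Given $\varepsilon>0$, choose a nonempty $S\subseteq X$ of least cardinality with $\phi(d_S)<\varepsilon$. Dense sets qualify, so $|S|\le\kappa$.

Suppose that $S$ is infinite, and let $\lambda=\operatorname{cf}|S|$. Write $S$ as an increasing union of nonempty sets $S_\beta$, $\beta<\lambda$, each of smaller cardinality. The functions $f_\beta=(d_{S_\beta}-d_S)/2$ are short and $[0,1]$-valued, and they decrease pointwise to 0. They define a short map $X\to D(\lambda,1)$. By (3), $\phi(d_{S_\beta})<\varepsilon$ for large $\beta$, contradicting minimality.

So $S$ is finite. By Lemma 2.2, $\phi$ is integration against a Radon probability measure $\mu$.

**Step 4: $\mu$ has finite first moment.** Fix $x_0\in X$, put $\rho=d(\cdot,x_0)$, and suppose that $\mu(\rho)=\infty$. By monotone convergence, we can choose a nondecreasing $w\colon\omega\to(0,\infty)$ with
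$$\mu\big(\min(w(n),(\rho-n)^+)\big)\ge1\quad\text{for all }n.$$
The functions $f_n=\min(1,(\rho-n)^+/w(n))$ are nonincreasing in $n$. The functions $w(n)f_n$ are short and vanish eventually at each point. So the $f_n$ define a short map $X\to D(\omega,w)$. But $w(n)\phi(f_n)\ge1$ for all $n$, contradicting (3).

Thus $\mu\in PX$, and (2) says that $q_f=b_f(\mu)$. This proves (L2), and with it the statements about $P$.

**Step 5: the monad $\mathcal L$.** For constant weights at most 1, the spaces $D(\alpha,w)$ have diameter at most 1. So $X$ and $X^\flat$ have the same short maps into them. Apply Steps 1–3 to $X^\flat$. Only constant weights at most 1 are needed, since $r=1$ suffices in Step 1. The first moment is automatically finite. The limit is therefore $P(X^\flat)=\mathcal LX$, and (1) holds as before. ∎

For compact $X$, the conclusions of Steps 3 and 4 are automatic. So finite chains present $P$ on compact metric spaces and short maps.

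### Proof of Theorem B

Let $X\in\mathbf{CMet}_\kappa$. For short $f\colon X\to P\bar A$, put $b_f=E\circ Pf$. The monad laws show that this is a cone satisfying (1). The space $X$ is the completion of a space of cardinality at most $\kappa$, so $\delta\colon X\to PX$ occurs in the diagram. Since $b_\delta$ is the identity, (L1) holds.

Let $(q_f)$ be a thread. Multiplying the metric of $A$ by a small constant, exactly as in Step 2, defines $q_f$ for every Lipschitz $f\colon X\to P\bar A$. The extended family is compatible with push-forward along all Lipschitz maps $A\to A'$. Applying Lemma 2.3 to finite discrete spaces gives a functional $\phi$.

Fix a short $f\colon X\to P\bar A$. For $h\in BL(\bar A)$ put
$$f^*h(x)=f(x)(h),\qquad\psi(h)=\phi(f^*h).$$
Then $\psi$ is positive and linear, and $\psi(1)=1$. We claim that $\psi(h)=q_f(h)$.

Let $h\colon\bar A\to[0,1]$ be Lipschitz. Give $A\times\{0,1\}$ the sum metric, and consider the subspace
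$$Z=\{(a,0):h(a)<1\}\cup\{(a,1):h(a)>0\}.$$
Its completion is $\bar Z=\overline{\{h<1\}}\times\{0\}\ \cup\ \overline{\{h>0\}}\times\{1\}$, with closures taken in $\bar A$. Define $k\colon\bar A\to P\bar Z$ by
$$k(a)=(1-h(a))\delta_{(a,0)}+h(a)\delta_{(a,1)}.$$
Short functions on $\bar Z$ extend to short functions on $\bar A\times\{0,1\}$. Hence
$$W(k(a),k(a'))\le d(a,a')+|h(a)-h(a')|.$$
So $\tilde f=E\circ k_*\circ f\colon X\to P\bar Z$ is Lipschitz. Its two marginals are $f$ and $\widehat{f^*h}$. Therefore $q_{\tilde f}$ has first marginal $q_f$, and it gives mass $\psi(h)$ to $\overline{\{h>0\}}\times\{1\}$. It follows that
$$\psi(h)\le q_f\big(\overline{\{h>0\}}\big).$$

Apply this inequality to $h_i=\min(1,(nh-i)^+)$ for $0\le i<n$. These functions have average $h$, so
$$\psi(h)\le\frac1n\sum_{i=0}^{n-1}q_f(\{h\ge i/n\})\le q_f(h)+\frac1n.$$
Thus $\psi(h)\le q_f(h)$. Replacing $h$ by $1-h$ gives equality, and the claim follows by linearity.

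For $f=\delta$, the claim says that $\phi$ is integration against $\mu=q_\delta\in PX$. For general $f$ it then says that $q_f(h)=\mu(f^*h)=b_f(\mu)(h)$. This is (L2). ∎

## 4. An obstruction, and the proof of Theorem C

Fix an infinite regular cardinal $\lambda$, and let $K=D(\lambda,1)$. This is a convex set of distributions, of diameter 1 and density $\lambda$. We construct a functional that behaves like evaluation at a point of $K$ whose tails all equal 1. No such point exists.

For bounded $g\colon K\to\mathbb R$ and $k\ge1$, put
$$\Lambda_k^+g=\limsup_{a_1}\cdots\limsup_{a_k}\ g\Big(\frac1k\sum_{i=1}^k\delta_{a_i}\Big).$$
The limits are along $\lambda$, and the rightmost is taken first. Define $\Lambda_k^-$ in the same way with $\liminf$. For $x_1,\dots,x_m\in K$, write $\bar x=\frac1m\sum_i x_i$. A subscript such as $x$ on $\Lambda$ indicates the variable on which it acts.

**Lemma 4.1.** *For Lipschitz $g\colon K\to\mathbb R$, the sequences $\Lambda_k^\pm g$ have a common limit $\Lambda g$. Moreover:*

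- **(a)** *$|\Lambda_k^\pm g-\Lambda g|\le\operatorname{Lip}(g)/k$.*
- **(b)** *$\Lambda$ is positive and linear, preserves finite minima, and satisfies $\Lambda1=1$ and $\Lambda t_\beta=1$ for all $\beta$.*
- **(c)** *$\Lambda_{x_1}\cdots\Lambda_{x_m}\,g(\bar x)=\Lambda g$.*
- **(d)** *$\Lambda_{x_1}\Lambda_{y_1}\cdots\Lambda_{x_m}\Lambda_{y_m}\,d(\bar x,\bar y)\le1/m$.*

*Proof.* We may assume that $g$ is short. Let $c<\Lambda_k^+g$ and $c'>\Lambda_l^-g$. Give the symbols $a_1,\dots,a_k$ the labels $i/k$, and the symbols $b_1,\dots,b_l$ the labels $j/l$. List all the symbols in nondecreasing order of label.

Going through the list, assign strictly increasing values in $\lambda$. Choose them so that the iterated $\limsup$ over the remaining $a$'s stays above $c$, and the iterated $\liminf$ over the remaining $b$'s stays below $c'$. This is possible because a function whose $\limsup$ exceeds $c$ exceeds $c$ on an unbounded set, and dually. We obtain $p=\frac1k\sum\delta_{a_i}$ and $q=\frac1l\sum\delta_{b_j}$ with $g(p)>c$ and $g(q)<c'$.

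Suppose that exactly $i$ of the $a$'s and $j$ of the $b$'s are at most $\beta$. The order of the list gives $i/k\le(j+1)/l$ and $j/l\le(i+1)/k$. Hence $d(p,q)\le1/\min(k,l)$, and so
$$\Lambda_k^-g\le\Lambda_k^+g\le\Lambda_l^-g+1/\min(k,l).$$
This proves convergence and (a).

For (b), both $\Lambda_k^\pm$ are monotone and positively homogeneous, and they take the value 1 at $1$ and at $t_\beta$. The operator $\Lambda_k^+$ is subadditive, while $\Lambda_k^-$ is superadditive and preserves finite minima. Let $k\to\infty$.

The operators $\Lambda$ and $\Lambda_k^+$ are nonexpansive for the supremum norm. So applying either in one variable preserves Lipschitz bounds in the other variables. By (a), replacing every $\Lambda$ by $\Lambda_k^+$ therefore changes the left side of (c) or (d) by at most $2/k$.

In (c), the result of this replacement is $\Lambda_{km}^+g$, which tends to $\Lambda g$. In (d), the result is at most the supremum of $d(\bar x,\bar y)$ over tuples whose supports lie in the order $x_1<y_1<\dots<x_m<y_m$. For such a tuple and any $\beta$, at most one index $i$ has $t_\beta(x_i)\ne t_\beta(y_i)$. Thus $d(\bar x,\bar y)\le1/m$. ∎

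Say that a short map $u\colon K\to Y$ *converges* to $y$, written $\lim u=y$, if $\Lambda_x d(u(x),y)=0$. We have
$$d(y,y')\le\Lambda d(u,y)+\Lambda d(u,y').$$
So limits are unique. If $Y$ is complete and $\inf_y\Lambda d(u,y)=0$, the same inequality shows that $u$ converges. Short maps preserve limits. By Lemma 4.1(b), each $t_\beta\colon K\to[0,1]$ converges to 1.

Call $Y$ *$\lambda$-tame* if every short map $K\to Y$ converges.

**Proposition 4.2.** *Let $F$ be a functor with $\lambda$-tame values, and let $T\in\{P,\mathcal L\}$.*

- **(a)** *$F$ does not present $T$ on $\mathbf{CMet}_\kappa$ for any $\kappa\ge\lambda$.*
- **(b)** *The endofunctor $T$ of $\mathbf{CMet}$ is not a right Kan extension of any functor along $F$.*

*Proof.* In each case we assume the contrary and find $\mu\in TK=PK$ with $(t_\beta)_*\mu=\delta_1$ for all $\beta$. This is impossible, since $\mu(t_\beta)\to0$ by Lemma 2.1.

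(a) The points $\lim u$, for $u\colon K\to FA$, form a thread. So there is $\mu\in TK$ with $b_u(\mu)=\lim u$ for all $u$. For every short $v\colon[0,1]\to FA$, the identities (1) give
$$b_v((t_\beta)_*\mu)=b_{v\circ t_\beta}(\mu)=\lim(v\circ t_\beta)=v(1)=b_v(\delta_1).$$
The maps of a limit cone separate points, so $(t_\beta)_*\mu=\delta_1$.

(b) On the set of short maps $K\to X$, define the pseudometric
$$\varrho(u,v)=\sup\{|\Lambda(g\circ u)-\Lambda(g\circ v)|:g\colon X\to\mathbb R\text{ short}\}.$$
It is finite because $K$ is bounded. Let $HX$ be the completion of the associated metric space. Postcomposition makes $H$ an endofunctor of $\mathbf{CMet}$. For tame $X$ we have $\varrho(u,v)=d(\lim u,\lim v)$. So taking limits defines a natural transformation $HF\to F$.

Suppose that $T=\operatorname{Ran}_FG$, with counit $TF\to G$. The composite
$$HF\to F\xrightarrow{\ \delta\ }TF\to G$$
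induces a natural transformation $\zeta\colon H\to T$. Put $\mu=\zeta_K[\mathrm{id}_K]$. The map $t_\beta$ and the constant map $1$ define the same point of $H[0,1]$. Naturality gives $(t_\beta)_*\mu=1_*\mu=\delta_1$. ∎

**Lemma 4.3.** *Every complete space $Y$ of density less than $\lambda$ is $\lambda$-tame.*

*Proof.* Let $Q\subseteq Y$ be dense with $|Q|<\lambda$, and let $u\colon K\to Y$ be short. By regularity, any fewer than $\lambda$ final segments of $\lambda$ contain a common final segment. So $\liminf$ along $\lambda$ commutes with infima of nonnegative functions indexed by $Q$. By Lemma 4.1(a),
$$0=\Lambda_k^-\Big(\inf_{y\in Q}d(u,y)\Big)=\inf_{y\in Q}\Lambda_k^-d(u,y)\ge\inf_{y\in Q}\Lambda d(u,y)-\frac1k.$$
Let $k\to\infty$. ∎

**Proof of Theorem C.** For part 1, choose an infinite regular $\lambda$ larger than the densities of all values of the functor. Then apply Lemma 4.3 and Proposition 4.2(b).

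For part 2, suppose first that a regular $\lambda$ satisfies $\theta\le\lambda\le\kappa$. Then Lemma 4.3 and Proposition 4.2(a) exclude a presentation. If there is no such $\lambda$, every chain of length at most $\kappa$ has length less than $\theta$. By Step 0, Theorem A then gives a presentation of the required kind. ∎

## 5. Scattered spaces, and the proof of Theorem D

Take $\lambda=\omega$, so that $K$ is separable. By Proposition 4.2, it suffices to prove that $PA$ is $\omega$-tame for every scattered complete space $A$.

Let $A$ be any nonempty complete metric space, and write $B(a,r)$ for its closed balls. Throughout this section, $S$ and $S'$ range over the nonempty finite subsets of $A$, directed by inclusion. Let $M(A)$ be the set of finite positive Radon measures, with the metric
$$\|\sigma-\nu\|=\sup\{\sigma(g)-\nu(g):g\text{ short},\ |g|\le1\}.$$

A *kernel* is a Lipschitz map $N\colon K\to M(A)$. It defines a positive linear functional on $BL(A)$ by
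$$\phi_N(g)=\Lambda_x\,N(x)(g).$$
If $0\le\chi\in BL(A)$, then $x\mapsto\chi\cdot N(x)$ is also a kernel, and its functional is $g\mapsto\phi_N(\chi g)$.

A *kernel on* a closed set $C\subseteq A$ is a kernel all of whose values are concentrated on $C$. Call $C$ *good* if $\phi_N$ is tight for every kernel $N$ on $C$, and *bad* otherwise. The empty set is good, and closed subsets of good sets are good.

**Lemma 5.1.** *Let $C$ be closed and $a\in A$. If $C\cap\{d(\cdot,a)\ge\varepsilon\}$ is good for every $\varepsilon>0$, then $C$ is good.*

*Proof.* Let $N$ be a kernel on $C$, and put $\chi=\min(1,(d(\cdot,a)/\varepsilon-1)^+)$. By hypothesis, $\phi_N(\chi d_S)\to0$ as $S$ increases. If $a\in S$, then $(1-\chi)d_S\le2\varepsilon$. So $\inf_S\phi_N(d_S)\le2\varepsilon\,\phi_N(1)$ for every $\varepsilon>0$. ∎

**Lemma 5.2.** *Let $C$ be closed and $r>0$. If $C\cap B(a,r)$ is good for every $a\in A$, then $C$ is good.*

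*Proof.* Rescaling the metric does not affect goodness, so assume $r=2$. We extract the tight part of $\phi_N$, and then use interlacing to show that it has full mass.

**Step 1: the tight part.** Put $\chi_S=(1-d(\cdot,S)/2)^+$. These functions increase with $S$, and
$$\chi_S\le\sum_{a\in S}\chi_{\{a\}},\qquad 1-\chi_S\le d_S.$$
Let $N$ be a kernel on $C$. Each $\chi_{\{a\}}N$ is a kernel on $C\cap B(a,2)$. So the hypothesis gives
$$\lim_{S'}\phi_N(\chi_Sd_{S'})=0\quad\text{for every }S.\tag{4}$$

Define $\tau_N(g)=\lim_S\phi_N(\chi_Sg)$. The limit exists by monotonicity for $g\ge0$, and by linearity in general. We have $0\le\tau_N\le\phi_N$. The functional $g\mapsto\tau_N(g)-\phi_N(\chi_Sg)$ is positive, so
$$\tau_N(d_{S'})\le\phi_N(\chi_Sd_{S'})+\tau_N(1)-\phi_N(\chi_S).$$
By (4), $\tau_N$ is tight, so it is a Radon measure by Lemma 2.2. It is concentrated on $C$, since it vanishes on every nonnegative function in $BL(A)$ that vanishes on $C$.

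If $|g|\le c\chi_S$, then $|\phi_N(g)-\phi_N(\chi_{S'}g)|\le c\,\phi_N(\chi_Sd_{S'})$. Hence (4) also gives
$$\tau_N(g)=\phi_N(g)\quad\text{whenever }|g|\le c\chi_S\text{ for some }c\text{ and }S.\tag{5}$$
Finally, if $g$ is short and $|g|\le1$, then $\chi_Sg$ is 2-Lipschitz and bounded by 1. So any two kernels $N,N'$ on $C$ satisfy
$$\|\tau_N-\tau_{N'}\|\le2\sup_x\|N(x)-N'(x)\|.\tag{6}$$

**Step 2: an overlap inequality.** Define the symmetric function
$$\Omega(\sigma,\nu)=\sigma(1)+\nu(1)-\|\sigma-\nu\|.$$
We claim that, for every kernel $N$ on $C$ and every $\nu\in M(A)$,
$$\Lambda_x\,\Omega(N(x),\nu)\le\Omega(\tau_N,\nu).\tag{7}$$

Let $g$ be short with $|g|\le1$, and put $g_S=\max(g,1-2\chi_S)$. Then $g_S$ is short, $|g_S|\le1$, and $0\le1-g_S\le2\chi_S$. Applying (5) to $1-g_S$ gives
$$\Lambda_x\|N(x)-\nu\|\ \ge\ \phi_N(g_S)-\nu(g_S)\ =\ \phi_N(1)-\tau_N(1)+\tau_N(g_S)-\nu(g_S).$$
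Since $g_S=g$ on $S$, we have $|g_S-g|\le2d_S$. The measures $\tau_N$ and $\nu$ are tight, so $\tau_N(g_S)-\nu(g_S)\to\tau_N(g)-\nu(g)$. Taking the supremum over $g$ yields
$$\Lambda_x\|N(x)-\nu\|\ge\phi_N(1)-\tau_N(1)+\|\tau_N-\nu\|,$$
which is (7).

**Step 3: no mass is lost.** Fix a kernel $N$ on $C$ and an integer $m\ge1$. Define, by downward recursion,
$$N_m(x_1,\dots,x_m)=N(\bar x),\qquad N_{i-1}(x_1,\dots,x_{i-1})=\tau_{N_i(x_1,\dots,x_{i-1},\,\cdot\,)}.$$
By Step 1 and (6), each $N_i$ is Lipschitz and has values concentrated on $C$. So the recursion is well defined.

By (5) and Lemma 4.1(c),
$$N_0(\chi_S)=\Lambda_{x_1}\cdots\Lambda_{x_m}N(\bar x)(\chi_S)=\phi_N(\chi_S).$$
Letting $S$ increase gives $N_0(1)=\tau_N(1)$.

Apply (7) successively in the variables $y_m,x_m,\dots,y_1,x_1$. This gives
$$\Lambda_{x_1}\Lambda_{y_1}\cdots\Lambda_{x_m}\Lambda_{y_m}\,\Omega(N(\bar x),N(\bar y))\le\Omega(N_0,N_0)=2\tau_N(1).$$
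On the other hand,
$$\Omega(N(\bar x),N(\bar y))\ge N(\bar x)(1)+N(\bar y)(1)-\operatorname{Lip}(N)\,d(\bar x,\bar y).$$
Parts (c) and (d) of Lemma 4.1 now give
$$2\phi_N(1)-\operatorname{Lip}(N)/m\le2\tau_N(1).$$
Let $m\to\infty$. The positive functional $\phi_N-\tau_N$ vanishes at 1, so it is zero. Hence $\phi_N$ is tight. ∎

**Lemma 5.3.** *If $A$ is scattered, then $A$ is good.*

*Proof.* Let $\Sigma$ be the set of points $a$ such that $B(a,r)$ is bad for every $r>0$.

Every bad closed set $C$ meets $\Sigma$. Indeed, Lemma 5.2 gives bad closed sets $C\supseteq C_1\supseteq C_2\supseteq\cdots$ with diameters tending to 0. They are nonempty, so by completeness they have a common point. Every ball about this point contains some $C_n$, and is therefore bad.

Suppose that $A$ is bad. Then $\Sigma\ne\emptyset$. For $a\in\Sigma$ and $r>0$, Lemma 5.1 shows that some annulus $\{\varepsilon\le d(\cdot,a)\le r\}$ with $\varepsilon>0$ is bad, and so meets $\Sigma$. Thus $\Sigma$ has no isolated point, a contradiction. ∎

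**Proof of Theorem D.** Let $A$ be scattered and complete, and let $u\colon K\to PA$ be short. We show that $u$ converges. It is a kernel, so Lemma 5.3 gives
$$\lim_S\Lambda_x\,u(x)(d_S)=0.\tag{8}$$

Next we control the first moment. Fix $a_0\in A$, and put $\rho=d(\cdot,a_0)$ and $\rho_n=\min(1,(\rho-n)^+)$ for $n\ge0$. For any numbers $c_n\in[-1,1]$, the function $\sum_nc_n\rho_n$ is short. Therefore
$$N(x)=\sum_{n\ge0}u(x)(\rho_n)\,\delta_n$$
is a kernel for the scattered complete space $\mathbb N$. By Lemmas 5.3 and 2.2, $\phi_N$ is a finite measure on $\mathbb N$. Hence
$$\Lambda_x\,u(x)\big((\rho-n)^+\big)=\phi_N(1_{[n,\infty)})\longrightarrow0\quad(n\to\infty).\tag{9}$$

If $a_0\in S$ and $n\ge1$, then $d(\cdot,S)\le n\,d_S+(\rho-n)^+$. Given $\varepsilon>0$, choose first $n$ by (9) and then $S$ by (8), so that
$$\Lambda_x\,u(x)\big(d(\cdot,S)\big)<\varepsilon.$$
Pushing forward along a Borel nearest-point map shows that each $\mu\in PA$ is within distance $\mu(d(\cdot,S))$ of the compact set $PS$. Let $Q$ be a finite $\varepsilon$-net in $PS$. By Lemma 4.1(b),
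$$\min_{\nu\in Q}\Lambda_xW(u(x),\nu)=\Lambda_x\min_{\nu\in Q}W(u(x),\nu)\le2\varepsilon.$$
Since $\varepsilon$ is arbitrary and $PA$ is complete, $u$ converges. So $PA$ is $\omega$-tame, and Proposition 4.2 finishes the proof. ∎
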